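\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{nota}[subsection]{Notation}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title{Contractive integrators, stopping times and controlled characters}
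\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the affine equivariant numerical integrators which are contractive in the maximum norm for all step sizes. They are exactly the solution maps of backward stochastic differential equations with a stopping time as horizon. The same class is obtained by requiring preservation of positivity or of invariant convex sets. This is a nonlinear version of Bernstein's theorem on completely monotone functions, and no assumption is made on how the integrator is computed. It follows that the exact flow is the only such integrator of order two, and that the worst nonlinear error is determined by the linear stability function. The B-series of such an integrator is a controlled character of the Connes--Kreimer Hopf algebra precisely when the expected remaining time is bounded.

We also classify the integrators which are contractive under a step size restriction. Finally, we show that the B-stable integrators are exactly the limits of algebraically stable Runge--Kutta methods.
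\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

Runge--Kutta, Rosenbrock, Taylor and exponential Rosenbrock methods for $\dot y=f(y)$ all commute with affine maps. By a theorem of McLachlan, Modin, Munthe-Kaas and Verdier \cite{MMMV}, this property characterises the methods whose Taylor expansion is a B-series, i.e.\ is given by a character of the Connes--Kreimer Hopf algebra. Bogfjellmo and Schmeding \cite{BS} and Dahmen and Schmeding \cite{DS} singled out the exponentially controlled characters. These form a Lie group, the tame Butcher group, and their series converge for analytic fields and small steps.

For stiff equations one needs more than convergence for small steps. One wants to know which methods inherit contractivity, positivity or invariant domains from the equation. Two parts of this question are classical. On linear problems a method acts through its stability function $R$. Unconditional positivity or contractivity in the maximum norm forces $R$ to be absolutely monotone, so that $R(z)=\E e^{zT}$ for a random variable $T\geq 0$ by Bernstein's theorem. This gives the order barrier of Bolley and Crouzeix \cite{BC} and Spijker \cite{Sp}. On nonlinear problems the contractive \emph{Runge--Kutta} methods are known, by Kraaijevanger \cite{Kr} for the maximum norm and by \cite{BB,Cr,HS} for the Euclidean norm. However, the linear theory says nothing about methods with $R(z)=e^z$, and the nonlinear criteria are conditions on a finite tableau.

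In this article we answer the question for all affine equivariant integrators. The random variable in Bernstein's theorem turns into a stopping time, and the nonlinear behaviour of the method is encoded in the filtration.
\smallskip

To state the results, let $|\cdot|$ be the maximum norm. For $0<r<\infty$ let $\cD_r$ be the set of smooth fields $f\colon\R^d\to\R^d$, $d\in\N$, which have a zero and for which the Euler step
\[
N_r:=\id+f/r
\]
is nonexpansive. Put $\cD_\infty:=\bigcup_r\cD_r$. We call $f\in\cD_r$ \emph{strict} if $\Lip (N_r)<1$, and $f\in\cD_\infty$ strict if this holds for some finite $r$. A closed convex set is \emph{invariant} for $f\in\cD_r$ if it is preserved by $N_r$ (when $r<\infty$) or by the forward flow $e^{tf}$ (when $r=\infty$).

An \emph{integrator} on $\cD_r$ assigns to every $f\in\cD_r$ a map $\Phi_f\colon\R^d\to\R^d$ such that:
\begin{enumerate}
\item[(I1)] If $P(x)=Lx+c$ is an affine map $\R^d\to\R^m$ with $g\circ P=Lf$, then $\Phi_g\circ P=P\circ\Phi_f$.
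\item[(I2)] If $f$ and $g$ have a common zero, then $\theta\mapsto\Phi_{(1-\theta)f+\theta g}(y)$ is continuous on $[0,1]$ for every $y$.
\end{enumerate}
A step of size $h$ is $\Phi_{hf}$, so $r=\infty$ means that there is no step size restriction. The method may use derivatives or integrals of $f$, or infinitely many stages. Its \emph{stability function} is $R(z):=\Phi_{z\,\id}(1)$. We call $\Phi$ \emph{contractive} if every $\Phi_f$ is nonexpansive, and \emph{positive} if $\Phi_f$ preserves $[0,\infty[^d$ whenever this set is invariant.

A \emph{clock} is an almost surely finite stopping time $T$, together with a filtered probability space $(\Omega,(\cF_t)_{t\ge0},\Prob)$ satisfying the usual conditions. For $f\in\cD_\infty$ and $y\in\R^d$ there is a unique bounded adapted c\`adl\`ag process $Y$ such that
\begin{equation}\label{eq:bsde}
Y_t=y\ \text{ for } t\geq T,\qquad Y_t+\int_0^{t\wedge T}f(Y_s)\di s\ \text{ is a martingale}
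\end{equation}
(Proposition \ref{prop:clock}). We put $\Phi^T_f(y):=\E Y_0$. The constant clock $T=1$ gives the exact flow. An exponential time in its own filtration gives the implicit Euler method.
\medskip

\textbf{Theorem A} \emph{For an integrator $\Phi$ on $\cD_\infty$ the following are equivalent.}
\begin{enumerate}[(a)]
\item \emph{$\Phi$ is contractive.}
\item \emph{$\Phi$ is positive.}
\item \emph{Each $\Phi_f$ preserves all invariant closed convex sets.}
\item \emph{On strict fields, $\Phi$ is a pointwise limit of schemes built from implicit Euler steps and convex combinations (Definition \ref{defn:scheme}).}
\item \emph{$\Phi=\Phi^T$ for a clock $T$.}
\end{enumerate}
\emph{In this case $R(z)=\E e^{zT}$, and $\Phi$ determines the joint law of $T$ and $Y$ for every $(f,y)$.}
\medskip

The representation yields an order barrier and an exact error formula.
\medskip

\textbf{Theorem B} \emph{Let $\Phi$ be a contractive or positive integrator on $\cD_\infty$ with $R(z)=1+z+o(z)$ as $z\uparrow0$. Let $T_1,T_2,\ldots$ be independent random variables with $\E e^{zT_i}=R(z)$. Then for all $n\in\N$}
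\[
\sup_{f\in\cD_\infty,\ f(y)\neq0}\frac{|(\Phi_{f/n})^n(y)-e^f(y)|}{|f(y)|}=\E\left|\frac{T_1+\cdots+T_n}{n}-1\right| .
\]
\emph{If moreover $R(z)=e^z+o(z^2)$, then $\Phi_f=e^f$ for every $f\in\cD_\infty$.}
\medskip

Thus every consistent contractive integrator converges, uniformly in the dimension and the stiffness. For the implicit Euler method the right-hand side is at most $n^{-1/2}$, the rate of Crandall and Liggett \cite{CL}.

Step size restrictions are the subject of the theory of strong stability preserving methods. They correspond to discrete time. A \emph{discrete clock} is an almost surely finite stopping time $T$ of a filtration $(\cF_k)_{k\in\N_0}$. For $f\in\cD_r$ we then let $Y$ be the bounded adapted solution of
\begin{equation}\label{eq:discrete}
Y_k=y\ \text{ for }k\geq T,\qquad Y_k=N_r\big(\E[Y_{k+1}\mid\cF_k]\big)\ \text{ for }k<T,
\end{equation}
and again put $\Phi^T_f(y):=\E Y_0$.
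\medskip

\textbf{Theorem C} \emph{Let $r<\infty$. Conditions \textup{(a)--(e)} of Theorem A are equivalent for integrators on $\cD_r$, if the implicit Euler steps in \textup{(d)} are replaced by $N_r$ and the clock in \textup{(e)} is discrete.}
\medskip

We next locate these integrators in the Butcher group. For a real function $a$ on rooted trees write
\[
B_f(a,y,h)=y+\sum_\tau \frac{h^{|\tau|}}{\sigma(\tau)}a(\tau)F_f(\tau)(y),
\]
with the usual symmetry factors $\sigma$ and elementary differentials $F_f$ (see \cite[III.1]{HLW}). The character $a$ is \emph{controlled} if $|a(\tau)|\leq K^{|\tau|}$ for some $K$. Given a clock and a tree $\tau=[\tau_1,\ldots,\tau_m]$ with $m\geq0$, define recursively
\begin{equation}\label{eq:trees}
a_t(\tau):=\E\Big[\int_{t\wedge T}^{T}\prod_{i=1}^m a_s(\tau_i)\di s\ \Big|\ \cF_t\Big],\qquad a(\tau):=\E a_0(\tau).
\end{equation}

\textbf{Theorem D} \emph{Let $T$ be a clock with finite moments of all orders. Then $B_f(a,y,h)$ is the asymptotic expansion of $\Phi^T_{hf}(y)$ as $h\downarrow0$, and}
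\[
\sup_\tau a(\tau)^{1/|\tau|}=\sup_{t\geq0}\big\|\E[(T-t)^+\mid\cF_t]\big\|_{L^\infty}.
\]
\emph{If this number is finite, then the controlled character $a$ determines $\Phi^T$ on all of $\cD_\infty$. In this case $\Phi^T_{hf}(y)=B_f(a,y,h)$ for $f$ analytic near $y$ and small $h>0$.}
\medskip

The Euclidean norm $\|\cdot\|$ leads to a larger class of methods. Let $\cE$ be the set of smooth, globally Lipschitz fields on the spaces $\R^d$ with $\langle f(x)-f(x'),x-x'\rangle\leq-\kappa\|x-x'\|^2$ for some $\kappa>0$. A Runge--Kutta method $(a_{ij},b_i)$ is called \emph{algebraically stable} here if all $b_i>0$ and the matrix $(b_ia_{ij}+b_ja_{ji}-b_ib_j)$ is positive semidefinite. We do not require $\sum b_i=1$.
\medskip

\textbf{Theorem E} \emph{Let $(\Phi_f)_{f\in\cE}$ satisfy \textup{(I1)}. Then $\Phi$ is B-stable, i.e.\ all $\Phi_f$ are nonexpansive in the Euclidean norm, if and only if $\Phi$ is a pointwise limit of algebraically stable Runge--Kutta methods.}
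\medskip

The main step towards Theorems A and C is Lemma \ref{lem:barrier}. It embeds a given problem into a larger one, in which an arbitrary invariant convex body is approximately a section of an orthant. It is then applied to the smallest invariant convex set containing the initial value, and a compactness argument produces the clock.

Several ingredients come from earlier work. Convex combinations of Euler steps were introduced into this subject by Shu and Osher \cite{SO}. A dictionary between strong stability preserving Runge--Kutta tableaux and finite absorbing Markov chains appears in \cite{G}. Markov chains also underlie the sharp bounds for averaged iterations in \cite{BrC}. Backward equations with a random horizon, and their invariant convex sets, are studied for Brownian filtrations in \cite{DP,BQR}. Our passage to the limit is in the spirit of Meyer and Zheng \cite{MZ}. The coefficients \eqref{eq:trees} are iterated conditional expectations of the kind used by Hoover and Keisler \cite{HK} to compare filtered spaces. What is new here is the converse direction: these constructions account for every contractive integrator. We do not address the regularity problem posed in \cite{DS}.
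\smallskip

\textbf{Open Problem} \emph{Describe the controlled characters \eqref{eq:trees} by explicit inequalities on their coefficients, as in the Stieltjes moment problem.}

\section{Foundations: The integrator of a clock}

\begin{nota}
A \emph{problem} is a pair $(f,y)$. We fix a zero $x_*$ of $f$ and let $B=B(f,y)$ be the closed ball with centre $x_*$ and radius $|y-x_*|$. It is invariant. If $\Lip(N_r)\leq1-\kappa/r$ with $\kappa\ge 0$, then the same holds for every $r'\geq r$ in place of $r$, since $N_{r'}$ is a convex combination of $\id$ and $N_r$. For the same reason, and because Euler polygons converge, a closed convex set preserved by $N_r$ is preserved by the flow.

Applying (I1) to constant maps and to projections shows that $\Phi_f$ fixes the zeros of $f$, and that $\Phi_{f\times g}=\Phi_f\times\Phi_g$. If $f\in\cD_r$ with $r<\infty$, then $(1-\theta)f-\theta r(\id-x_*)$ is strict for $0<\theta\leq1$. Hence, by (I2), an integrator is determined by its values on strict fields.
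\end{nota}

\begin{lem}[Comparison]\label{lem:comp}
Let $0<r<\infty$. Let $D$ be adapted and c\`adl\`ag and $b$ progressively measurable, both with values in $\R^d$ and bounded by an integrable random variable.
\begin{enumerate}[\upshape(a)]
\item The process $M_t:=D_t+\int_0^tb_s\di s$ is a martingale if and only if
\[
D_t=\E\Big[\int_t^\infty re^{-r(s-t)}(D_s+b_s/r)\di s\ \Big|\ \cF_t\Big]\quad\text{for all }t.
\]
\item If this holds and $|D_s+b_s/r|\leq|D_s|+\rho_s/r$ for a measurable process $\rho\geq0$, then
\[
\E|D_t|\leq\limsup_{s\to\infty}\E|D_s|+\E\int_t^\infty\rho_s\di s.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The identity says that $\widetilde M_t:=e^{-rt}D_t+\int_0^te^{-rs}(rD_s+b_s)\di s$ is a martingale. Integration by parts gives
\[
\widetilde M_t=e^{-rt}M_t+\int_0^tre^{-rs}M_s\di s,\qquad M_t=e^{rt}\widetilde M_t-\int_0^tre^{rs}\widetilde M_s\di s.
\]
So $M$ is a martingale if and only if $\widetilde M$ is.

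(b) Put $u(t)=\E|D_t|$ and $w(t)=\E\rho_t$. Let $\gamma_k$ be the $k$-th convolution power of the density $re^{-rs}$ on $[0,\infty[$. Applying (a) $k$ times gives
\[
u(t)\leq\int_0^\infty\gamma_k(s)u(t+s)\di s+\frac1r\sum_{j=1}^k\int_0^\infty\gamma_j(s)w(t+s)\di s .
\]
Let $k\to\infty$ and use that $u$ is bounded and $\sum_j\gamma_j=r$.
\end{proof}

\begin{prop}\label{prop:clock}
Let $T$ be a clock. Then \eqref{eq:bsde} has a unique bounded solution, and this solution takes values in $B(f,y)$. The family $\Phi^T$ is a contractive integrator on $\cD_\infty$ which preserves invariant closed convex sets. For linear $A\in\cD_\infty$ we have $\Phi^T_A=\E e^{TA}$. If $\E T<\infty$, then
\begin{equation}\label{eq:supnorm}
|\Phi^T_f(y)-\Phi^T_g(y)|\leq\E T\cdot\sup|f-g|.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Existence.} Choose $r<\infty$ with $f\in\cD_r$. By Lemma \ref{lem:comp}(a), the solutions of \eqref{eq:bsde} are the bounded fixed points of
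\[
\Theta(Y)_t:=\E\Big[\int_t^\infty re^{-r(s-t)}\big(\one_{s<T}N_r(Y_s)+\one_{s\geq T}\,y\big)\di s\ \Big|\ \cF_t\Big],
\]
where we take c\`adl\`ag versions. The map $\Theta$ preserves the set of $B$-valued processes. Put $\pi_0=1$ and $\pi_k(s)=\int_0^{s^+}\gamma_k$. For $B$-valued $Y,Y'$, induction on $k$ gives
\[
|\Theta^k(Y)_t-\Theta^k(Y')_t|\leq\diam B\cdot\E[\pi_k(T-t)\mid\cF_t]\leq\diam B\cdot\E[\pi_k(T)\mid\cF_t].
\]
Now $\pi_k(s)$ is the probability that a Poisson variable of mean $rs$ is at least $k$. So $\pi_k(T)\leq\min(1,rT/k)$, and $\pi_k(T)$ decreases in $k$. By Doob's maximal inequality, the iterates $Y^k:=\Theta^k(y)$ converge almost surely, uniformly in $t$, to a $B$-valued fixed point $Y$. Moreover,
\begin{equation}\label{eq:picard}
\E|Y_0-Y^k_0|\leq\diam B\cdot\E\min(1,rT/k).
\end{equation}

\textbf{Step 2: Estimates.} Let $Y$ and $Y'$ be bounded solutions for $(f,y)$ and $(g,y')$. Apply Lemma \ref{lem:comp}(b) to $D=Y-Y'$, with $b_s=\one_{s<T}(f(Y_s)-g(Y'_s))$ and $\rho_s=\one_{s<T}\sup|f-g|$. Since $\E|D_s|\to|y-y'|$, we obtain uniqueness, contractivity and \eqref{eq:supnorm}.

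Uniqueness gives (I1), as $P(Y)$ solves the equation for $(g,P(y))$. Along a segment as in (I2) we may keep $r$ and $B$ fixed. Each $\E Y^k_0$ is continuous in $\theta$, so (I2) follows from \eqref{eq:picard}. For linear $A$ the process $e^{(t\wedge T)A}Y_t$ is a bounded martingale, whence $\Phi^T_A=\E e^{TA}$.

\textbf{Step 3: Invariant sets.} Let $C\ni y$ be closed, convex and preserved by the flow. Replacing $C$ by $C\cap B$, we may assume that it is compact. Then $|N_r(z)-e^{f/r}(z)|\leq c/r^2$ for $z\in C$ and all large $r$. Hence $\dist(N_r(x),C)\leq\dist(x,C)+c/r^2$ for all $x$. The distance to $C$ is convex, so Jensen's inequality gives $\dist(Y^k_t,C)\leq kc/r^2$. Take $k=\lceil r^{3/2}\rceil$ and let $r\to\infty$. As $Y$ does not depend on $r$, \eqref{eq:picard} shows that $\E Y_0\in C$.
\end{proof}

\begin{prop}\label{prop:discrete}
Let $r<\infty$ and let $T$ be a discrete clock. Then \eqref{eq:discrete} has a unique bounded solution, and $\Phi^T$ is a contractive integrator on $\cD_r$ which preserves invariant closed convex sets. Estimate \eqref{eq:supnorm} holds with $\E T/r$ in place of $\E T$.
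\end{prop}

\begin{proof}
For the clock $T\wedge n$ all assertions follow by backward induction, and the solution is $B$-valued. Suppose that two bounded processes satisfy \eqref{eq:discrete} for $k<n$, and equal $y$ at time $n$ on $\{T\leq n\}$. Their difference $D$ then satisfies
\[
\E|D_k|\leq\E|D_n|\leq\sup|D|\cdot\Prob(T>n)\qquad (k\leq n).
\]
This proves uniqueness. It also shows that the solutions for $T\wedge n$ converge in $L^1$, with error at most $\diam B\cdot\Prob(T>n)$. All assertions pass to the limit.
\end{proof}

\begin{defn}[Euler schemes]\label{defn:scheme}
Fix probability vectors $(p_{ij})_{0\leq j<i}$ for $1\leq i\leq n$, a probability vector $(p_j)_{0\leq j\leq n}$, and numbers $h_i>0$. The associated \emph{Euler scheme} on $\cD_r$ maps a problem $(f,y)$ to $\sum_jp_jx_j$, where $x_0=y$ and
\[
x_i=\sum_{j<i}p_{ij}x_j+h_if(x_i)\quad\text{if }r=\infty,\qquad
x_i=N_r\Big(\sum_{j<i}p_{ij}x_j\Big)\quad\text{if }r<\infty.
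\]
For $f\in\cD_s$ with $s<\infty$, the equation $x=z+hf(x)$ reads $x=(z+hsN_s(x))/(1+hs)$. Hence the implicit Euler step $J_h=(\id-hf)^{-1}$ is well defined and nonexpansive, and all $x_i$ lie in $B(f,y)$.
\end{defn}

\begin{lem}\label{lem:chain}
Every Euler scheme is the integrator of a clock, which is discrete if $r<\infty$.
\end{lem}

\begin{proof}
Let $Z$ be the Markov chain on $\{0,\ldots,n\}$ with initial law $(p_j)$, jump probabilities $p_{ij}$ and absorbing state $0$. If $r=\infty$, it leaves the state $i$ at rate $1/h_i$. Otherwise it runs in discrete time. Let $T$ be the absorption time and $Y_t=x_{Z_t}$. In discrete time \eqref{eq:discrete} is immediate. In continuous time, the generator applied to $i\mapsto x_i$ takes the value $-f(x_i)$ at $i\geq1$, so \eqref{eq:bsde} is Dynkin's formula.
\end{proof}

\section{Invariant convex sets and approximation by Euler schemes}

We now start from an arbitrary contractive or positive integrator. The auxiliary field in the next proof has to be smooth, since the integrator may use derivatives.

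\begin{lem}\label{lem:barrier}
Let $r<\infty$ and let $\Phi$ be a contractive or positive integrator on $\cD_r$. Let $f\in\cD_r$ be strict, and let $K$ be a nonempty compact convex set with $N_r(K)\subseteq K$. Then $\Phi_f(K)\subseteq K$.
\end{lem}

\begin{proof}
Write $N=N_r$, $q=\Lip(N)<1$, $c=\max_{x\in K}|x|$ and $D(x)=\dist(x,K)$. Then $D(N(x))\leq qD(x)$.

\textbf{Step 1: A polyhedral barrier.} Fix $\rho>0$ and put
\[
\delta=(1-q)\rho/2,\qquad \eta=\delta/(\rho+2c).
\]
Let $\Xi$ be a finite $\eta$-net in the unit sphere of the dual norm which contains the coordinate functionals. Define
\[
\ell_\xi(x)=\xi(x)-\max_K\xi-\rho,\qquad\ell=\max_{\xi\in\Xi}\ell_\xi .
\]
Clearly $\ell\leq D-\rho$. For $x\notin K$, the number $D(x)$ is the maximum of $\xi(x)-\max_K\xi$ over the whole dual sphere. Since $|x|\leq D(x)+c$, it follows that
\begin{equation}\label{eq:lower}
\ell(x)\geq(1-\eta)D(x)-2\eta c-\rho\qquad(x\notin K).
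\end{equation}
We claim that
\begin{equation}\label{eq:slack}
\ell(N(x))\leq\max(0,\ell(x))-\delta\qquad\text{for all }x\in\R^d.
\end{equation}
If $D(x)\leq\rho$, then $\ell(N(x))\leq q\rho-\rho=-2\delta$. If $D(x)>\rho$, then \eqref{eq:lower} and $\eta\le(1-q)/2$ give
\[
\ell(x)-\ell(N(x))\geq(1-\eta-q)D(x)-2\eta c\geq(1-q)\rho-\eta(\rho+2c)=\delta .
\]

\textbf{Step 2: An extension of $N$.} Index the coordinates of $\R^m$ by $\Xi\cup\{0\}$. Define an affine map $j\colon\R^d\to\R^m$ by $j(x)_\xi=\ell_\xi(x)$ and $j(x)_0=0$. As $\Xi$ contains the coordinate functionals, $j$ has a nonexpansive affine left inverse $\pi$.

Choose a smooth convex function $\varphi$ on $\R$ with $\varphi(s)=|s|$ for $|s|\geq\delta/2$, and choose $\alpha>0$ with $\alpha\log m\leq\delta/2$. Put
\[
\mu(s,t)=\frac{s+t-\varphi(s-t)}{2},\qquad M(v)=\alpha\log\Big(\frac1m\sum_ke^{v_k/\alpha}\Big).
\]
Both functions are smooth and nonexpansive, because their partial derivatives are nonnegative with sum $1$. We have $\mu(s,t)\leq\min(s,t)$, with equality if $|s-t|\geq\delta/2$. Further, $\max_kv_k-\delta/2\leq M(v)\leq\max_kv_k$, and $M(s,\ldots,s)=s$. Define a smooth nonexpansive map $G\colon\R^m\to\R^m$ by
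\[
G(v)_\xi=\mu\big(\ell_\xi(N(\pi v)),\,M(v)\big),\qquad G(v)_0=v_0 .
\]
It has three properties.
\begin{enumerate}[(i)]
\item $G\circ j=j\circ N$. Indeed, $M(j(x))\geq\max(0,\ell(x))-\delta/2\geq\ell_\xi(N(x))+\delta/2$ by \eqref{eq:slack}.
\item $G$ preserves the orthant $\{v\leq0\}$, since $G(v)_\xi\leq M(v)\leq\max_kv_k$.
\item $G$ fixes $p=(-L,\ldots,-L)$ for all large $L$. Indeed, $M(p)=-L$, while $\ell_\xi\circ N\circ\pi$ is $q$-Lipschitz, so that $\ell_\xi(N(\pi p))\geq-L+\delta/2$ for large $L$.
\end{enumerate}
Thus $g=r(G-\id)$ belongs to $\cD_r$. By (i) and (I1) we have $\Phi_g\circ j=j\circ\Phi_f$.

\textbf{Step 3: Conclusion.} Let $y\in K$, so that $j(y)\leq0$. We show that $\Phi_g(j(y))\leq0$. If $\Phi$ is positive, this follows from (ii) after the reflection $v\mapsto-v$. If $\Phi$ is contractive, take $L\geq|j(y)|$ in (iii). Then $\Phi_g(p)=p$, so
\[
|\Phi_g(j(y))-p|\leq|j(y)-p|\leq L,
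\]
which gives the same conclusion. In both cases $\ell(\Phi_f(y))\leq0$. Since $2\eta c\leq\rho/2$ and $\eta\leq1/2$, \eqref{eq:lower} yields $D(\Phi_f(y))\leq3\rho$. Now let $\rho\to0$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $0<r\leq\infty$ and let $\Phi$ be a contractive or positive integrator on $\cD_r$. For finitely many strict problems and $\varepsilon>0$, there is an Euler scheme which agrees with $\Phi$ up to $\varepsilon$ on all of them.
\end{prop}

\begin{proof}
A finite product of strict fields is strict, so it suffices to treat one problem $(f,y)$. Let $K\subseteq B(f,y)$ be the closure of the set of outputs of all Euler schemes. It is compact and contains $y$. It is convex, since two schemes can be run side by side and their outputs averaged. We have to show that $\Phi_f(y)\in K$.

If $r<\infty$, appending a stage shows that $N_r(K)\subseteq K$, and Lemma \ref{lem:barrier} applies.

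If $r=\infty$, we obtain $J_h(K)\subseteq K$ for all $h>0$ in the same way. There are $\kappa,c>0$ such that, for all large $s$ and all $z\in K$,
\[
\Lip(N_s)\leq1-\kappa/s,\qquad|N_s(z)-J_{1/s}(z)|=\frac{|f(z)-f(J_{1/s}(z))|}{s}\leq\frac{c}{s^2}.
\]
Hence $\dist(N_s(x),K)\leq(1-\kappa/s)\dist(x,K)+c/s^2$. So $N_s$ preserves the compact convex set $K_s=\{x:\dist(x,K)\leq c/(\kappa s)\}$. The restriction of $\Phi$ to $\cD_s$ is contractive or positive, because an orthant preserved by an Euler step is preserved by the flow. Lemma \ref{lem:barrier} gives $\Phi_f(y)\in K_s$. Let $s\to\infty$.
\end{proof}

\section{Construction of the clock}

\begin{prop}\label{prop:limit}
Let $\Phi$ be an integrator on $\cD_r$ which is a pointwise limit of Euler schemes on strict fields. Then $\Phi=\Phi^T$ for a clock $T$, which is discrete if $r<\infty$.
\end{prop}

\begin{proof}
Let $I$ be the set of all strict problems, and let $B_i$ be the ball of $i\in I$. In Steps 1--3 we assume $r=\infty$.

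\textbf{Step 1: A limit law.} Let $\Q_+$ denote the nonnegative rationals. Consider the compact space
\[
\Omega=[0,\infty]\times\prod_{i\in I}B_i^{\Q_+},
\]
with coordinates $T$ and $X^i_t$. By Lemma \ref{lem:chain}, each Euler scheme gives a probability law on $\Omega$, namely the joint law of its clock and of its solution processes at rational times. Regard these laws as states on $C(\Omega)$. Take a net of schemes converging to $\Phi$ on $I$, and let $\Prob$ be a weak$^*$ cluster point of their laws.

Fix $i=(f,y)\in I$ and write $X=X^i$. The functions $X_0$ and $(t-T)^+|X_t-y|$ are continuous on $\Omega$. Hence, under $\Prob$,
\[
\E X_0=\Phi_f(y),\qquad X_t=y\ \text{ a.s.\ on }\{T<t\}.
\]
Let $\cF^0_s$ be generated by $T\wedge s$ and all $X^k_u$ with $k\in I$ and $u\leq s$. Let $(\cF_t)$ be the usual augmentation. Then $T$ is a stopping time for $(\cF_t)$.

\textbf{Step 2: The martingale property.} Fix rationals $s<t$. Let $H\geq0$ be a continuous function of finitely many generators of $\cF^0_s$. With $c=\max_{B_i}|f|$, every scheme satisfies
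\[
|\E[H(X_t-X_s)]|\leq c(t-s)\E H,
\]
and therefore so does $\Prob$. Thus each component of $X_t$, increased by $ct$, is a submartingale indexed by $\Q_+$. By Doob's regularisation theorem \cite[II.2]{RY}, almost every path has left and right limits along $\Q_+$ at all real times. These limits agree outside a countable set of times. The process $Y_u:=X_{u+}$ is c\`adl\`ag and adapted, and $Y_u=y$ for $u\geq T$.

Put $u_k=s+k(t-s)/n$ and consider the continuous function
\[
\Delta_n=X_t-X_s+\sum_{k=0}^{n-1}(T\wedge u_{k+1}-T\wedge u_k)\,f(X_{u_k})
\]
on $\Omega$. Let $Y'$ be the solution process of a scheme, and $M'$ the martingale in \eqref{eq:bsde}. In what follows, $C$ denotes constants independent of $n$ and of the scheme. We have $\|M'\|\leq C$ on $[0,t]$, so orthogonality of increments gives $\sum_k\E\|M'_{u_{k+1}}-M'_{u_k}\|^2\leq C$. The function $u\mapsto\E\|M'_u-M'_{u_k}\|^2$ is increasing, and $Y'-M'$ is $c$-Lipschitz. Hence
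\[
\sum_k\int_{u_k}^{u_{k+1}}\E\|Y'_u-Y'_{u_k}\|^2\di u\leq C/n .
\]
As $f$ is Lipschitz, $\Delta_n$ differs from $M'_t-M'_s$ by at most $Cn^{-1/2}$ in $L^1$. Consequently
\[
|\E[H\Delta_n]|\leq Cn^{-1/2}\sup H
\]
for every scheme, and thus for $\Prob$.

By the path regularity established above, $\Delta_n$ converges boundedly and $\Prob$-almost surely to $X_t-X_s+\int_{s\wedge T}^{t\wedge T}f(Y_u)\di u$. Therefore $X_t+\int_0^{t\wedge T}f(Y_u)\di u$ is an $(\cF^0_t)$-martingale on $\Q_+$. Taking right limits shows that $Y$ satisfies \eqref{eq:bsde}, and that $\E Y_0=\E X_0=\Phi_f(y)$.

\textbf{Step 3: The clock is finite.} Take $f(x)=-\kappa x$ with $\kappa>0$, and $y=1$. Then $e^{-\kappa(t\wedge T)}Y_t$ is a bounded martingale, so
\[
R(-\kappa)=\E[e^{-\kappa T}\one_{T<\infty}].
\]
By (I2), the left-hand side tends to $R(0)=1$ as $\kappa\to0$. Thus $T$ is a clock. The integrators $\Phi$ and $\Phi^T$ agree on strict fields, and hence everywhere.

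\textbf{Step 4: Finite $r$.} Use the compact space $(\N_0\cup\{\infty\})\times\prod_i(B_i\times B_i)^{\N_0}$, with coordinates $T$, $Y^i_k$ and $Z^i_k$. For a scheme, $Z^i_k$ records $\E[Y^i_{k+1}\mid\cF_k]$. Let $H$ be a continuous function of $T\wedge(k+1)$ and finitely many coordinates with time index at most $k$. For $i=(f,y)$, the continuous functions
\[
\one_{k<T}|Y^i_k-N_r(Z^i_k)|,\qquad\one_{k\geq T}|Y^i_k-y|,\qquad H\cdot(Y^i_{k+1}-Z^i_k)
\]
have mean zero for every scheme, and hence under a cluster point $\Prob$ chosen as in Step 1. So \eqref{eq:discrete} holds for the filtration generated by the arguments of such $H$, and $\E Y^i_0=\Phi_f(y)$. As in Step 3 we find $R(-\kappa)=\E[(1-\kappa/r)^T\one_{T<\infty}]$ for $0<\kappa<r$, and we conclude in the same way.
\end{proof}

\begin{prop}[Uniqueness in law]\label{prop:unique}
Let $T$ be a clock. Then $\Phi^T$ determines, for every problem $(f,y)$, the joint law of $T$ and the solution $Y$ of \eqref{eq:bsde}.
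\end{prop}

\begin{proof}
Let $\psi_1,\ldots,\psi_k\in C_c^\infty(\R^d)$ be bounded by $1$, and let $\lambda_1,\ldots,\lambda_k>0$. Choose $\chi\in C^\infty_c(\R)$ equal to the identity on $[-1,1]$. Adjoin to $\dot x=f(x)$ the equations
\[
\dot z_j=\lambda_j\big(\varepsilon\psi_j(x)\chi(z_{j+1})-z_j\big)\quad(1\leq j\leq k),\qquad z_{k+1}:=1.
\]
For small $\varepsilon\in\,]0,1[$ the extended field lies in $\cD_\infty$. Prescribe the values $z_j=\varepsilon\psi_j(y)z_{j+1}$, for which the new right-hand sides vanish at $x=y$. The solution of \eqref{eq:bsde} has the form $(Y,Z)$. Lemma \ref{lem:comp}(a) with $r=\lambda_j$ gives, for $j=k,\ldots,1$, that $|Z^j|\leq1$ and
\[
Z^j_t=\E\Big[\int_t^\infty\lambda_je^{-\lambda_j(s-t)}\varepsilon\psi_j(Y_s)Z^{j+1}_s\di s\ \Big|\ \cF_t\Big].
\]
Therefore $\Phi^T$ determines
\[
\E Z^1_0=\varepsilon^k\int_{[0,\infty[^k}\prod_j\lambda_je^{-\lambda_js_j}\cdot\E\prod_j\psi_j(Y_{s_1+\cdots+s_j})\di s .
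\]
By uniqueness of Laplace transforms and right continuity, it determines the law of $Y$.

Apply this to the product of $(f,y)$ with the scalar problem $(-\id,1)$. The additional component is $\E[e^{-(T-t)^+}\mid\cF_t]$, and $T$ is almost surely the infimum of the rational times at which this equals $1$.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
Propositions \ref{prop:clock} and \ref{prop:discrete} show that (e) implies (a) and (c). Clearly (c) implies (b). By Proposition \ref{prop:approx}, each of (a) and (b) implies (d). By Proposition \ref{prop:limit}, (d) implies (e). The last sentence of Theorem A follows from Propositions \ref{prop:clock} and \ref{prop:unique}.
\end{proof}

\section{Order barrier and controlled characters}

\begin{proof}[Proof of Theorem B]
Write $\Phi=\Phi^T$. Monotone convergence as $\kappa\downarrow0$ in
\[
\frac{1-R(-\kappa)}{\kappa}=\E\,\frac{1-e^{-\kappa T}}{\kappa}
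\]
gives $\E T=1$. In the same way $(R(-\kappa)-1+\kappa)/\kappa^2\to\E T^2/2$. If $R(z)=e^z+o(z^2)$, then $\E T^2=1$, so $T=1$ almost surely. In this case $Y_t=e^{(1-t)^+f}(y)$ solves \eqref{eq:bsde}, and $\Phi_f=e^f$.

We turn to the error formula. The family $f\mapsto(\Phi_{f/n})^n$ is a contractive integrator with stability function $R(z/n)^n$. By Theorem A it has a clock with the law of $(T_1+\cdots+T_n)/n$. So we may assume $n=1$.

Let $Y$ solve \eqref{eq:bsde} and put $Y'_t=e^{(1-t)^+f}(y)$. Apply Lemma \ref{lem:comp}(b) to $D=Y-Y'$ and $b_s=\one_{s<T}f(Y_s)-\one_{s<1}f(Y'_s)$. If exactly one of the indicators is $1$, then the other process is at $y$. Since $|N_r(x)-y|\leq|x-y|+|f(y)|/r$, we may take $\rho_s=|f(y)|\,|\one_{s<T}-\one_{s<1}|$. This gives
\[
|\Phi_f(y)-e^f(y)|\leq|f(y)|\,\E|T-1| .
\]

For the reverse inequality, define $A$ and $y$ on $\R^{\{0,\ldots,m\}}$ by
\[
(Ax)_i=r(x_{i+1}-x_i)\ \ (i<m),\qquad(Ax)_m=0,\qquad y_i=|i/r-1|.
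\]
Then $A\in\cD_r$ and $|Ay|\leq1$. If $\Pi$ is a Poisson variable of mean $rt$, then $(e^{tA}y)_0=\E|\min(\Pi,m)/r-1|$. As $m\to\infty$ this tends to a number within $\sqrt{t/r}$ of $|t-1|$, and it is bounded by $t+1$. Since $\Phi_A=\E e^{TA}$, we get
\[
\lim_{m\to\infty}\big(\Phi_A(y)-e^Ay\big)_0\geq\E|T-1|-2/\sqrt r .
\]
Let $r\to\infty$.
\end{proof}

For Theorem D we need two standard facts. The first is \cite[Lemma III.1.9]{HLW}: as formal power series in $h$,
\begin{equation}\label{eq:butcher}
hf(B_f(a,y,h))=B_f(a',y,h)-y,\qquad\text{where } a'([\tau_1,\ldots,\tau_m])=\prod_ia(\tau_i).
\end{equation}
The second is \cite[Proposition 1.8]{BS} and the estimate in its proof. If $f$ is analytic near $y$ and $|a(\tau)|\leq K^{|\tau|}$, then the coefficient of $h^n$ in $B_f(a,y,h)-y$ is bounded by $C^n$, where $C$ depends only on $f$, $y$ and $K$.

\begin{proof}[Proof of Theorem D]
\textbf{Step 1: The expansion.} By induction and the inequalities of Doob and H\"older, $\sup_ta_t(\tau)$ has finite moments of all orders. By \eqref{eq:trees}, $a_t(\tau)$ vanishes for $t\geq T$, and $a_t(\tau)+\int_0^{t\wedge T}a'_s(\tau)\di s$ is a martingale.

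Let $W_t$ and $V_t$ be the truncations at order $n\geq1$ of $B_f(a_t,y,h)$ and $B_f(a'_t,y,h)-y$. Then $W_t+\int_0^{t\wedge T}V_s\di s$ is a martingale. As $f$ is smooth and Lipschitz, its Taylor polynomial of degree $n-1$ at $y$ has error at most $C|x-y|^n$ for all $x$. Hence \eqref{eq:butcher} gives
\[
|hf(W_t)-V_t|\leq h^{n+1}\zeta\qquad(0<h\leq1),
\]
where $\zeta$ is a polynomial in the variables $\sup_sa_s(\tau)$ with $|\tau|\leq n$. Let $Y$ solve \eqref{eq:bsde} for $(hf,y)$. Lemma \ref{lem:comp}(b), with $D=Y-W$ and $\rho_s=\one_{s<T}h^{n+1}\zeta$, yields
\[
|\Phi^T_{hf}(y)-\E W_0|\leq h^{n+1}\E[T\zeta].
\]

\textbf{Step 2: The growth rate.} Note that $a_t(\bullet)=\E[(T-t)^+\mid\cF_t]$. Put $K=\sup_t\|a_t(\bullet)\|_{L^\infty}$. Induction gives $a_t(\tau)\leq K^{|\tau|}$.

Conversely, let $0<K'<K$. By right continuity, the set of $(s,\omega)$ with $a_s(\bullet)>K'$ has positive measure $c$, and $s<T$ on this set. For the tree with $k$ leaves attached to the root we obtain $a([\bullet,\ldots,\bullet])\geq c(K')^k$. Letting $k\to\infty$ proves the formula.

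\textbf{Step 3: Convergence.} Let $K<\infty$ and let $f$ be analytic near $y$. For small $h$, the series $B_f(a_t,y,h)$ and $B_f(a'_t,y,h)$ converge uniformly in $t$ and $\omega$, and \eqref{eq:butcher} holds for their sums. So $B_f(a_t,y,h)$ is a bounded solution of \eqref{eq:bsde} for $hf$. Taking expectations at $t=0$ gives $\Phi^T_{hf}(y)=B_f(a,y,h)$.

\textbf{Step 4: The character determines the integrator.} Suppose that $f$ is strict and extends to an entire map. Choose $r$ such that $2f$ is strict in $\cD_r$. Consider the map $\Theta$ from the proof of Proposition \ref{prop:clock} for the field $hf$ with $0<h<2$. It acts on the Banach space of bounded adapted c\`adl\`ag processes with the uniform norm. It is real analytic in $(h,Y)$ and a strict contraction in $Y$. By the analytic implicit function theorem, $h\mapsto\Phi^T_{hf}(y)$ is real analytic on $]0,2[$. By Step 3, this function is determined by $a$.

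An arbitrary strict field is the uniform limit of its convolutions with centred Gaussians, which are strict and entire. By \eqref{eq:supnorm}, $a$ therefore determines $\Phi^T$ on all strict fields, and hence on $\cD_\infty$.
\end{proof}

\section{B-stable integrators}

Every $f\in\cE$ is bijective, and $-f^{-1}$ is Lipschitz and strongly monotone. Let $(A,b)$ be algebraically stable with $s$ stages, and give $H=\R^s$ the inner product $\langle u,v\rangle_b=\sum b_iu_iv_i$. Algebraic stability means that
\begin{equation}\label{eq:alg}
\langle Au,u\rangle_b\geq\tfrac12\Big(\sum_ib_iu_i\Big)^2\qquad(u\in H).
\end{equation}
In terms of the slopes $k_i$, the stage equations read $\sum_ja_{ij}k_j-f^{-1}(k_i)=-y$. The left-hand side is Lipschitz and strongly monotone on $H\otimes\R^d$, so there is a unique solution. The resulting map $y\mapsto y+\sum b_ik_i$ is nonexpansive by \cite{BB,Cr}. This property passes to pointwise limits, which proves one direction of Theorem E.

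For the other direction, quadratic Lyapunov functions take over the role of convex sets.

\begin{lem}\label{lem:quadratic}
Let $(\Phi_f)_{f\in\cE}$ be B-stable and satisfy \textup{(I1)}. Let $f\in\cE$ with $f(0)=0$, and let $Q$ be symmetric and positive semidefinite with $\langle Qx,f(x)\rangle\leq0$ for all $x$. Then $\langle Q\Phi_f(y),\Phi_f(y)\rangle\leq\langle Qy,y\rangle$ for all $y$.
\end{lem}

\begin{proof}
Let $\delta>0$, $S=(Q+\delta I)^{1/2}$ and $\tilde f=S\circ f\circ S^{-1}$. Then $\langle u,\tilde f(u)\rangle\leq-c\|u\|^2$ for some $c>0$. Both matrices
\[
\int_0^1\tilde f'(tu)\di t\qquad\text{and}\qquad
\frac{\langle u,\tilde f(u)\rangle I+\tilde f(u)u^\top-u\tilde f(u)^\top}{\|u\|^2}
\]
map $u$ to $\tilde f(u)$. Their symmetric parts are at most $-c/2$, for small $u$ in the first case and for all $u\neq0$ in the second. Gluing them with a cut-off function gives a smooth bounded matrix function $J$ with
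\[
J(u)u=\tilde f(u),\qquad\langle J(u)z,z\rangle\leq-\tfrac c2\|z\|^2,\qquad\|J'(u)\|\leq\frac{C}{1+\|u\|}.
\]
Let $\chi_0\colon\R\to[0,1]$ be smooth, equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,\infty[$. For $\eta>0$ define the smooth maps
\[
\chi(u,z)=\chi_0\Big(\eta\log\frac{\|z\|^2}{1+\|u\|^2}\Big),\qquad w(u,z)=\chi J(u)z-(1-\chi)z ,
\]
where $\chi(u,0)=1$. Then $w(u,0)=0$ and $w(u,u)=\tilde f(u)$. We have $\partial_zw=\chi J-(1-\chi)I+O(\eta)$ uniformly. Fix $\eta$ so small that the symmetric part of $\partial_zw$ is uniformly negative. The derivative $\partial_uw$ is bounded, because $\|z\|\leq C_\eta(1+\|u\|)$ on the support of $\chi$. Hence
\[
g(x,z):=\big(f(x),\ \varepsilon w(Sx,z/\varepsilon)\big)
\]
belongs to $\cE$ for small $\varepsilon>0$.

Both $x\mapsto(x,0)$ and $x\mapsto(x,\varepsilon Sx)$ relate $f$ to $g$ as in (I1). Applying B-stability of $\Phi_g$ to the points $(y,0)$ and $(y,\varepsilon Sy)$ gives $\|S\Phi_f(y)\|\leq\|Sy\|$. Let $\delta\to0$.
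\end{proof}

\begin{proof}[Proof of Theorem E]
Let $\Phi$ be B-stable. Taking products, it suffices to approximate $\Phi$ on one problem $(f,y)$. By (I1) we may assume that $f(0)=0$. The case $y=0$ is trivial. Otherwise we pass to the smallest linear subspace $V\ni y$ with $f(V)\subseteq V$, and so assume that $V=\R^d$. Fix $0<\theta<1$ and put $w=\theta\Phi_f(y)$. We construct an algebraically stable method with output $w$. Letting $\theta\to1$ then finishes the proof.

\textbf{Step 1: Stages and weights.} Let $\mathcal P$ be the space of polynomials $q$ on $\R^d$ of degree at most two with $q(0)=0$. Let $\cC\subseteq\mathcal P^*$ be the convex cone generated by the functionals
\[
q\mapsto-q'(x)f(x)\qquad\text{and}\qquad q\mapsto q''(v,v)\qquad(x,v\in\R^d).
\]
Its dual cone $\cC^*$ consists of the convex $q$ which do not increase along the flow. All trajectories tend to $0$, so such a $q$ is nonnegative, and hence is a positive semidefinite quadratic form. Its kernel is preserved by the flow, and thus by $f$. By minimality of $V$ we get $q(y)>0$ for all $q\in\cC^*\setminus\{0\}$. For these $q$, Lemma \ref{lem:quadratic} gives
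\[
q(y)-q(w)\geq(1-\theta^2)q(y)>0.
\]
So the functional $q\mapsto q(y)-q(w)$ lies in the interior of $\cC^{**}=\overline\cC$, which is the interior of $\cC$. Thus there are finitely many $x_i,v_k\in\R^d$ and $b_i>0$ with
\begin{equation}\label{eq:cone}
q(y)-q(w)=-\sum_ib_i\,q'(x_i)f(x_i)+\sum_kq''(v_k,v_k)\qquad(q\in\mathcal P).
\end{equation}
From an interior point we may first subtract small multiples of prescribed generators. As $f$ is surjective, we can therefore arrange that the $f(x_i)$ span $\R^d$.

\textbf{Step 2: The tableau.} For linear $q$, \eqref{eq:cone} says that $w=y+\sum b_if(x_i)$. Put $m=(y+w)/2$, and define $F,Z\colon\R^d\to H$ by
\[
(F\xi)_i=\langle\xi,f(x_i)\rangle,\qquad(Z\xi)_i=\langle\xi,x_i-m\rangle .
\]
The choice $q(x)=\langle\xi,x-m\rangle^2-\langle\xi,m\rangle^2$ in \eqref{eq:cone} gives $\langle Z\xi,F\xi\rangle_b\geq0$.

The map $F$ is injective. Let $\Pi$ be the orthogonal projection of $H$ onto its range, and put
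\[
W_0=ZF^{-1}\Pi,\qquad W=W_0-\big((1-\Pi)W_0\big)^*,
\]
where the adjoint is taken in $H$. Then $WF=Z$ and $\langle Wu,u\rangle_b=\langle W_0u,\Pi u\rangle_b\geq0$. Hence $a_{ij}:=W_{ij}+b_j/2$ satisfies \eqref{eq:alg}. Moreover,
\[
y+\sum_ja_{ij}f(x_j)=y+(x_i-m)+\tfrac12(w-y)=x_i .
\]
So the method $(a_{ij},b_i)$ has stages $x_i$ and output $w$.
\end{proof}

\section{Instructive examples}

\begin{ex}[The filtration matters]
Let $T$ be exponentially distributed with mean $1$. In its own filtration it gives the implicit Euler method, by Lemma \ref{lem:chain}. Here $a(\tau)=1$ for all trees. If instead $T$ is $\cF_0$-measurable, then $Y_t=e^{(T-t)^+f}(y)$ and
\[
\Phi^T_f(y)=\int_0^\infty e^{-t}e^{tf}(y)\di t .
\]
The two integrators agree on all linear problems. However, the second has $a([\bullet,\bullet])=2$, and by Theorem D its character is not controlled.
\end{ex}

\begin{ex}[Methods using the Jacobian]
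The exponential Euler method is $\Phi_f(y)=y+\varphi_1(f'(y))f(y)$, where $\varphi_1(z)=(e^z-1)/z$. It has $R(z)=e^z$, so the linear order barrier does not apply. By Theorem B it is neither contractive nor positive on $\cD_\infty$. The same holds for every integrator, other than the exact flow, which solves linear problems exactly.

No step size restriction helps the exponential Euler method. Indeed, by Theorem C and Proposition \ref{prop:discrete}, a contractive or positive integrator on $\cD_r$ with $R(z)=1+z+o(z)$ has $\E T=r$, and therefore satisfies
\[
|\Phi_f(y)-\Phi_g(y)|\leq\sup|f-g|.
\]
But for $f(x)=-rx$ and $y=1$, uniformly small perturbations within $\cD_r$ change $f'(y)$, and hence the exponential Euler step, by a fixed amount.
\end{ex}

\begin{thebibliography}{MMMV16}
\addcontentsline{toc}{section}{References}

\bibitem[BB79]{BB} K.~Burrage and J.\,C.~Butcher, \emph{Stability criteria for implicit Runge--Kutta methods}, SIAM J. Numer. Anal. 16 (1979), 46--57.

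\bibitem[BC78]{BC} C.~Bolley and M.~Crouzeix, \emph{Conservation de la positivit\'e lors de la discr\'etisation des probl\`emes d'\'evolution paraboliques}, RAIRO Anal. Num\'er. 12 (1978), 237--245.

\bibitem[BC18]{BrC} M.~Bravo and R.~Cominetti, \emph{Sharp convergence rates for averaged nonexpansive maps}, Israel J. Math. 227 (2018); arXiv:1606.05300.

\bibitem[BQR00]{BQR} R.~Buckdahn, M.~Quincampoix and A.~R\u{a}\c{s}canu, \emph{Viability property for a backward stochastic differential equation and applications to partial differential equations}, Probab. Theory Related Fields 116 (2000), 485--504.

\bibitem[BS16]{BS} G.~Bogfjellmo and A.~Schmeding, \emph{The tame Butcher group}, J. Lie Theory 26 (2016); arXiv:1509.03452.

\bibitem[CL71]{CL} M.\,G.~Crandall and T.\,M.~Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

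\bibitem[Cro79]{Cr} M.~Crouzeix, \emph{Sur la B-stabilit\'e des m\'ethodes de Runge--Kutta}, Numer. Math. 32 (1979), 75--82.

\bibitem[DP97]{DP} R.\,W.\,R.~Darling and \'E.~Pardoux, \emph{Backwards SDE with random terminal time and applications to semilinear elliptic PDE}, Ann. Probab. 25 (1997), 1135--1159.

\bibitem[DS16]{DS} R.~Dahmen and A.~Schmeding, \emph{Lie groups of controlled characters of combinatorial Hopf algebras}, arXiv:1609.02044.

\bibitem[GGH+26]{G} S.~Gottlieb, Z.~Grant, L.~Horesh, L.~L\'oczi, A.~Shinnar and B.~Trager, \emph{A stability order barrier and SSP bound for Runge--Kutta methods with non-negative coefficients: AI-assisted proofs}, arXiv:2611.07981.

\bibitem[HK84]{HK} D.\,N.~Hoover and H.\,J.~Keisler, \emph{Adapted probability distributions}, Trans. Amer. Math. Soc. 286 (1984), 159--201.

\bibitem[HLW06]{HLW} E.~Hairer, C.~Lubich and G.~Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.

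\bibitem[HS81]{HS} W.\,H.~Hundsdorfer and M.\,N.~Spijker, \emph{A note on B-stability of Runge--Kutta methods}, Numer. Math. 36 (1981), 319--331.

\bibitem[Kra91]{Kr} J.\,F.\,B.\,M.~Kraaijevanger, \emph{Contractivity of Runge--Kutta methods}, BIT 31 (1991), 482--528.

\bibitem[MMMV16]{MMMV} R.\,I.~McLachlan, K.~Modin, H.~Munthe-Kaas and O.~Verdier, \emph{B-series methods are exactly the affine equivariant methods}, Numer. Math. 133 (2016), 599--622.

\bibitem[MZ84]{MZ} P.-A.~Meyer and W.\,A.~Zheng, \emph{Tightness criteria for laws of semimartingales}, Ann. Inst. H. Poincar\'e Probab. Statist. 20 (1984), 353--372.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem[SO88]{SO} C.-W.~Shu and S.~Osher, \emph{Efficient implementation of essentially non-oscillatory shock-capturing schemes}, J. Comput. Phys. 77 (1988), 439--471.

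\bibitem[Spi83]{Sp} M.\,N.~Spijker, \emph{Contractivity in the numerical solution of initial value problems}, Numer. Math. 42 (1983), 271--290.

\end{thebibliography}
\end{document}
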